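\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\mk}{m_{\rm KK}}
\newcommand{\ro}{\rho_{\rm osc}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\Large\bf Duration of the radiation dominated era and maximal temperature
during moduli stabilization in six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Salam-Sezgin model with a dilaton mass $m$ and thermal radiation in the bulk.
Otsuka and Sakamura found numerically that the radiation stays important for a long time
when $m$ exceeds the compactification scale $\mk$, and that stabilization fails when the sphere is too large.
We treat the full nonlinear background equations analytically, for all times and every $m/\mk$.
For moduli starting at rest in the vacuum, the controlling parameter is $\ve=\rho_I(m^{-2}+\mk^{-2})$,
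where $\rho_I$ is the initial radiation density.
For small $\ve$ we obtain the ratio of moduli to radiation energy with an error bound uniform in time and in the masses,
and hence the duration of the radiation era.
Stabilization always succeeds for $\ve\leq 6$, and a hot start with large $\ve$ always decompactifies.
In each of the limits $m\gg\mk$ and $m\ll\mk$ a single critical value separates the two outcomes.
Finally, we show that the failure is not special to the dilaton potential.
It occurs for any stabilizing sector of scalars and fluxes that obeys the null energy condition
and has a non-negative effective potential.
\end{abstract}

\tableofcontents

\section{Introduction}

Compact extra dimensions can change the early expansion history of the universe,
and relics such as gravitational waves may keep a record of the change.
To predict that history we must know whether the compact space stays compact,
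and how long the radiation dominates before the oscillating moduli take over~\cite{Coughlan}.
If the temperature or the stabilization scale is above the Kaluza-Klein (KK) scale $\mk$,
these questions lie outside the four-dimensional (4D) effective theory.

Otsuka and Sakamura studied them in the six-dimensional (6D) Salam-Sezgin model~\cite{SS,MN}
with an added dilaton mass $m$.
Their numerical solutions show a long period of non-negligible radiation for $m\gtrsim\mk$~\cite{OS1}.
They also show a runaway of the radius when its vacuum value is too large,
which was attributed to the chosen potential.
Later papers gave approximate analytic solutions, based on linearizing the moduli equations~\cite{OS2,OS3}.
These approximations come without error bounds and cannot describe the runaway.

Here we analyze the same equations without linearization and with exact quantum statistics.
In 6D Planck units, define
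\begin{equation}
 \frac1{\omega^2}\equiv\frac1{m^2}+\frac1{\mk^2},\qquad \ve\equiv\frac{\rho_I}{\omega^2},
 \label{def:eps}
\end{equation}
where $\rho_I$ is the initial radiation density.
Suppose that the moduli start at rest in the vacuum at a temperature $T_I\geq\mk$.
For small $\ve$ we prove that the radiation dominates for a time of order
$\omega^{-1}\ve^{-5/2}/\max(\ve,\mk/T_I)$.
Thus a long radiation era comes from small $\ve$, whichever of the two masses is larger.
We then prove that there is a maximal initial temperature,
and that it is a sharp threshold when the masses are hierarchical.
It persists for a general class of stabilization mechanisms, contrary to the expectation of Ref.~\cite{OS1}.
We also classify the final states for arbitrary expanding initial data,
and construct solutions that are never moduli dominated.

Thermal destabilization has a long history.
Critical temperatures have been derived from the loss of a minimum of the thermal potential~\cite{AK,BHLR},
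and Hubble friction is known to allow stabilization above such temperatures in 4D models~\cite{BCCN}.
For flux compactifications on spheres, Navarro and Santiago found the energy scale of the barrier
and left the higher-dimensional determination of the maximal temperature open~\cite{NS}.
The generality of the runaway direction and the role of the null energy condition
are discussed in Refs.~\cite{GM,CGHW}, and radion trapping with a KK gas in five dimensions in Ref.~\cite{Yamada}.
Our proofs adapt three known ideas: the adiabatic tracking of a moving minimum~\cite{Linde},
the averaging of oscillating scalar fields~\cite{Rendall,AHU},
and the decay of shear in homogeneous cosmology~\cite{Wald}.

Sec.~\ref{sec:model} describes the model and the earlier results.
Sec.~\ref{sec:thermo} establishes the properties of the radiation and of the potential that we need.
The time evolution is analyzed in Sec.~\ref{sec:evol}, and Sec.~\ref{sec:con} contains our conclusions.

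\section{6D model on a sphere with bulk radiation}
\label{sec:model}

\subsection{Setup}

We set $8\pi G_6=1$ and take the action of Ref.~\cite{OS1}, with vanishing two-form field:
\begin{equation}
 S=\int d^6x\sqrt{-g^{(6)}}\left[\frac{\cal R}{2}-\frac{(\partial\sigma)^2}{2}
 -\frac{g^2e^\sigma}{4}F^{MN}F_{MN}-2e^{-\sigma}-\frac{m^2}{2}(\sigma-\sigma_*)^2\right].
\end{equation}
Our sign convention gives the sphere positive scalar curvature. The background metric is
\begin{equation}
 ds^2=-dt^2+a(t)^2d\vec x^{\,2}+b(t)^2d\Omega_2^2,
\end{equation}
with one unit of flux on $S^2$. The flux and the dilaton potential carry the energy density
\begin{equation}
 {\cal V}(b,\sigma)=\frac{e^\sigma}{8b^4}+2e^{-\sigma}+\frac{m^2}{2}(\sigma-\sigma_*)^2 .
\end{equation}
The Minkowski vacuum is at $\sigma=\sigma_*$ and $b=b_*\equiv e^{\sigma_*/2}/2$, and $\mk\equiv1/b_*$.

As in Ref.~\cite{OS1}, the radiation is an ideal gas in equilibrium at temperature $T$ and zero chemical potential.
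Each of its $g_B$ bosonic and $g_F$ fermionic degrees of freedom has KK masses $\sqrt{l(l+1)}/b$
with multiplicity $2l+1$.
Its energy density $\rho$ and its pressures $p_3,p_2$ in the non-compact and compact directions
obey $\rho=3p_3+2p_2$.
With $A=\ln a$, $B=\ln(b/b_*)$ and $\Theta=3\dot A+2\dot B$, the field equations are
\begin{align}
 \ddot A+\Theta\dot A&=\tfrac12{\cal V}+\tfrac14\partial_B{\cal V}+p_3,\nonumber\\
 \ddot B+\Theta\dot B&=\tfrac12{\cal V}-\tfrac14\partial_B{\cal V}-b^{-2}+p_2,\nonumber\\
 \ddot\sigma+\Theta\dot\sigma&=-\partial_\sigma{\cal V},\nonumber\\
 3\dot A^2+6\dot A\dot B+\dot B^2&=\tfrac12\dot\sigma^2+{\cal V}-b^{-2}+\rho,
 \label{eq:6D}
\end{align}
and the comoving entropy of the radiation is conserved.

A subscript $I$ marks an initial value. By \emph{rest data} we mean
\begin{equation}
 b_I=b_*,\qquad\sigma_I=\sigma_*,\qquad\dot b_I=\dot\sigma_I=0,\qquad\dot A_I=\sqrt{\rho_I/3}.
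\end{equation}
The letter $C$ denotes positive constants that may change from line to line,
and $X\asymp Y$ means $Y/C\leq X\leq CY$.
These constants, and those in $O(\cdot)$, do not depend on the time, the masses, the temperature, $g_B$ or $g_F$.

\subsection{Otsuka-Sakamura analysis}
\label{sec:OS}

Ref.~\cite{OS1} integrates (\ref{eq:6D}) for slightly displaced moduli,
mainly with $m=0.01$, $T_I=0.1$ and 100 degrees of freedom.
For $m\gtrsim\mk$ the radiation fraction is still sizable at $t\sim10^3/m$.
For $b_*\gtrsim2.2\times10^3$ the radius runs away.

Refs.~\cite{OS2,OS3} show that $p_2$ excites the moduli even for rest data.
Ref.~\cite{OS3} solves the linearized moduli equations on a fixed background of 6D radiation.
The resulting comoving oscillation energy, its Eq.~(3.19), is expressed by incomplete gamma functions.
When the moduli frequencies are large compared with $\sqrt{\rho_I}$, that expression reduces to
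\begin{equation}
 \frac{2}{25}\frac{\rho_I^2}{\omega^2}.
 \label{OSlimit}
\end{equation}
This will serve as a check in Sec.~\ref{sec:duration}.

\section{Radiation pressure and moduli potential}
\label{sec:thermo}

\subsection{Equation of state}

Let $x=1/(bT)$. We expand the logarithms in the grand potential and use
$\int_0^\infty dr\,r^{-3}e^{-j^2/4r-c^2r}=8c^2K_2(jc)/j^2$.
The grand potential becomes $-a^3T^4Z(x)$, where
\begin{align}
 Z(x)&=\frac1{16\pi^2}\int_0^\infty\frac{dr}{r^3}\,\vartheta(r)\,{\cal K}(x^2r),\qquad
 {\cal K}(r)=\sum_{l\geq0}(2l+1)e^{-l(l+1)r},\nonumber\\
 \vartheta(r)&=\sum_{j\geq1}\left[g_B+(-1)^{j+1}g_F\right]e^{-j^2/4r}.
\end{align}
The weight $\vartheta$ is positive, since its fermionic part is an alternating series with decreasing terms.
With $D=-x\partial_x$, the pressures and the comoving entropy are
\begin{equation}
 p_3=\frac{T^4Z}{4\pi b^2},\qquad 2p_2=\frac{T^4DZ}{4\pi b^2},\qquad {\cal S}=a^3T^3(4Z+DZ).
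 \label{thermo}
\end{equation}

The function ${\cal K}/4\pi$ is the heat kernel of the unit sphere at coincident points.
The Li-Yau inequality~\cite{LY} states that a positive solution $f$ of the heat equation for $r>0$,
on a closed $d$-dimensional manifold with non-negative Ricci curvature, satisfies
$\partial_r\ln f\geq|\nabla\ln f|^2-d/(2r)$.
Hence $0<-r\partial_r{\cal K}\leq{\cal K}$, and $r{\cal K}(r)$ is non-decreasing.
A termwise estimate then gives
$|(r\partial_r)^j{\cal K}(r)|\leq C{\cal K}(r/2)\leq2C{\cal K}(r)$ for $j\leq3$.
Using also $\partial_r^2{\cal K}>0$, we obtain
\begin{equation}
 0<DZ\leq2Z,\qquad D^2Z+2DZ>0,\qquad|D^jZ|\leq CZ\quad(j\leq3).
 \label{Zbounds}
\end{equation}
In particular,
\begin{equation}
 q\equiv\frac{2p_2}{\rho}=\frac{DZ}{3Z+DZ}\in\left(0,\frac25\right],
 \qquad \frac{p_3}{\rho}=\frac{1-q}{3}\in\left[\frac15,\frac13\right).
\end{equation}

Both $r{\cal K}$ and $-r^2\partial_r{\cal K}$ are Riemann sums that tend to 1 as $r\to0$,
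while ${\cal K}\to1$ and $r\partial_r{\cal K}\to0$ as $r\to\infty$.
By dominated convergence, $q\to0$ and $Z$ has a positive limit as $x\to\infty$. For $x\to0$,
\begin{equation}
 q\to\frac25,\qquad\frac{\rho}{T^6}\to\frac{2\pi^3}{189}g_*,\qquad g_*\equiv g_B+\frac{31}{32}g_F .
 \label{hot}
\end{equation}
It follows that $\rho\asymp g_*T^6\max(1,x^2)$, and that $q\asymp1$ for $x\leq1$.

\subsection{Entropy conservation}

We pass to the Einstein-frame variables
\begin{equation}
 \chi=2B,\qquad s=\sigma-\sigma_*,\qquad N=A+B,\qquad(R,P_3,P_2)=e^{-\chi}(\rho,p_3,p_2),
\end{equation}
and normalize $a$ so that $N_I=0$. This is only a change of variables, and the whole KK tower is kept.

Put $\xi=N-\chi$. Since ${\cal S}\propto e^{3\xi}x^{-3}(4Z+DZ)$ is constant, $x$ is a function of $\xi$.
By (\ref{Zbounds}),
\begin{equation}
 \frac1C\leq\frac{d\ln x}{d\xi}=\frac{12Z+3DZ}{12Z+7DZ+D^2Z}\leq1,
 \label{xxi}
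\end{equation}
and $q(\xi)$ has bounded first and second derivatives.
From (\ref{thermo}) we have $R\propto e^{-4\chi}x^{-4}(3Z+DZ)$.
Thus $R$ is a function of $N$ and $\chi$ with
\begin{equation}
 \partial_NR=-(4-q)R,\qquad J\equiv-\partial_\chi R=qR=2P_2 .
 \label{dR}
\end{equation}
All its derivatives up to third order are bounded by $CR$. Eq.~(\ref{thermo}) also gives
\begin{equation}
 e^{3N}R=\frac{3{\cal S}}{4\pi b_*^2}\,\frac{e^{-\chi/2}\,T}{4-q}.
 \label{RT}
\end{equation}

\subsection{Shape of the potential}
\label{sec:pot}

Let $\phi=(\chi,s)$, $v=e^{s-\chi}$ and $\mu=m/\mk$. The effective potential is
\begin{equation}
 U\equiv e^{-\chi}({\cal V}-b^{-2})=U_1+U_2,\qquad
 U_1=\frac{\mk^2}{2}e^{-\chi-s}(1-v)^2,\qquad U_2=\frac{m^2}{2}e^{-\chi}s^2 .
 \label{U}
\end{equation}
To obtain estimates uniform in $\mu$, we introduce the unit vector $n=(\omega/\mk,\omega/m)$
and coordinates $y=(y_1,y_2)$ defined by $\chi-s=n_1y_1$ and $s=n_2y_2$.
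Then $\chi=n\cdot y$, $|\phi|\leq\sqrt2|y|$, and
\begin{equation}
 \frac{U}{\omega^2}=\frac{y_1^2}{2}e^{-2\chi}\left(\frac{\sinh(n_1y_1/2)}{n_1y_1/2}\right)^2
 +\frac{y_2^2}{2}e^{-\chi}\;\geq\;\frac{|y|^2}{2}\min(e^{-2\chi},e^{-\chi}).
 \label{Uy}
\end{equation}
This function is smooth in $(y,n)$, and $n$ lies on the unit circle.
So $U/\omega^2=|y|^2/2+O(|y|^3)$, and its $y$-derivatives near the origin are bounded uniformly in $\mu$.

The first derivatives of $U$ are
\begin{align}
 U_\chi&=-\tfrac12e^{-\chi}\left[\mk^2e^{-s}(1-v)(1-3v)+m^2s^2\right],\nonumber\\
 U_s&=e^{-\chi}\left[m^2s-\tfrac12\mk^2e^{-s}(1-v^2)\right].
 \label{dU}
\end{align}
A critical point other than the vacuum must satisfy $s=2(3v-1)/(1+v)$ and $2\mu^2se^s=1-v^2$.
Comparing signs gives $1/3<v<1$.
On this interval the left side of the last equation increases from zero and the right side decreases to zero.
So there is exactly one such point.
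It has $\ln3<\chi<2$, because $s-\ln v$ increases with $v$ on the interval.

We also need regions where the force points outward. Write $z=\chi+\alpha s$ with $\alpha=0$ or $1$. Then
\begin{equation}
 U_\chi+\alpha U_s<0\quad\mbox{for}\quad z>z_{\rm esc}\equiv
 \begin{cases}\ln3+1/(\sqrt3\mu)&(\alpha=0,\ \mbox{any }\mu),\\ 5&(\alpha=1,\ \mu\leq1/4).\end{cases}
 \label{escape}
\end{equation}
For $\alpha=0$ this is clear from (\ref{dU}) unless $1/3\leq v\leq1$.
In that range $s\geq\chi-\ln3$, so $\mu^2s^2>1/3$, while $(1-v)(1-3v)\geq-1/3$.
For $\alpha=1$ we use
\begin{equation}
 -e^z(U_\chi+U_s)=\mk^2\left[(1-e^{2s-z})^2-\tfrac12\mu^2s(2-s)e^s\right].
\end{equation}
When $z>5$, only $0\leq s\leq2$ needs checking, and there the bracket exceeds $(1-e^{-1})^2-e^2/32>0$.

\section{Nonlinear analyses}
\label{sec:evol}

\subsection{Evolution equations and final states}
\label{sec:final}

Let $d\tau=e^{\chi/2}dt$, denote $d/d\tau$ by a prime, and put $H=N'$.
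Any function $f$ obeys $f''+3Hf'=e^{-\chi}(\ddot f+\Theta\dot f)$. Hence (\ref{eq:6D}) becomes
\begin{gather}
 \chi''+3H\chi'+U_\chi=J,\qquad s''+3Hs'+U_s=0,\label{eq:phi}\\
 3H^2=E+R,\qquad E\equiv\tfrac12|\phi'|^2+U,\label{eq:F}\\
 H'=-3H^2+U+P_3+P_2=-\tfrac12\left(|\phi'|^2+R+P_3\right).\label{eq:H}
\end{gather}
We assume $H_I>0$. Then $H$ is positive and decreasing, and $|\phi'|\leq\sqrt6H$.
So the solution exists for all $\tau\geq0$.
Moreover $N\to\infty$: a bounded $N$ would bound $\phi$, and so keep $R$ and $H$ away from zero.

Suppose that $\chi$ is bounded above. Then $\phi$ is bounded by (\ref{Uy}), and $R\to0$.
Eq.~(\ref{eq:H}) gives $\int|\phi'|^2d\tau<\infty$.
Since $\phi''$ and $\phi'''$ are bounded, $\phi'\to0$ and $\phi''\to0$.
Thus $\nabla U\to0$, and $\phi$ converges to one of the two critical points.

Suppose instead that $z>z_{\rm esc}$ and $z'>0$ at some time.
By (\ref{escape}) and (\ref{eq:phi}), $e^{3N}z'$ increases from then on.
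So $z$ increases forever and $\phi$ cannot approach a critical point.
With $\alpha=0$, this also shows that $\chi\to\infty$ whenever $\chi$ is unbounded above.

To get a condition for stabilization, consider $L=E+R/91$.
We have $E'=-3H|\phi'|^2+qR\chi'$ and $R'=-(4-q)HR-qR\chi'$.
Completing the square in $\chi'$ and using $R\leq3H^2$ and $q\leq2/5$,
\begin{equation}
 L'\leq\left(\frac{90}{91}\right)^2\frac{q^2R^2}{12H}-\frac{4-q}{91}HR
 \leq\frac{18}{5\cdot91}\left(\frac{90}{91}-1\right)HR<0 .
\end{equation}
On the line $\chi=1$ we have $|y|\geq1$, so $U\geq\omega^2/(2e^2)$.
The vacuum is the only critical point with $\chi\leq1$. Since $91/(2e^2)>6$, we have shown the following.

\begin{result}
\label{res:final}
Every solution with $H_I>0$ has one of three limits as $\tau\to\infty$.
It is stabilized ($\phi\to0$), it approaches the $dS_4\times S^2$ critical point, or it decompactifies ($b\to\infty$).
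It decompactifies if $z>z_{\rm esc}$ and $z'>0$ at some time. It is stabilized if at some time
\begin{equation}
 \chi<1,\qquad E+\frac{R}{91}<\frac{\omega^2}{2e^2}.
 \label{trap}
\end{equation}
In particular, rest data with $\ve\leq6$ are stabilized for all $m$, $\mk$ and $T_I$.
\end{result}

\subsection{Energy of the moduli oscillation}

The radiation pressure shifts the minimum of the potential.
We therefore measure the oscillation energy from the shifted minimum:
\begin{equation}
 \ro\equiv\frac12|\phi'|^2+\frac{\mk^2}{2}\left(\chi-s-\frac{J}{\mk^2}\right)^2
 +\frac{m^2}{2}\left(s-\frac{J}{m^2}\right)^2 .
 \label{def:osc}
\end{equation}
We will show that $e^{3N}\ro$ is almost constant for all time.
In the derivation we rescale the time and the densities so that $\omega=1$.
Then $\ro=\frac12|\phi'|^2+\frac12|y-Jn|^2$.

\subsubsection{Corrected energy}

Let $R_0(N)=R(N,0)$, and let ${\cal D}$ be the region $\chi<1$, $H\leq H_0$, where $H_0$ is a small numerical constant.
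By (\ref{Uy}) and (\ref{eq:F}), in ${\cal D}$ we have
\begin{equation}
 |y|\leq CH,\qquad R\asymp R_0\leq CH^2 .
\end{equation}
In particular, a solution in ${\cal D}$ stays there.

By the implicit function theorem, ${\cal U}(N,y)\equiv U+R$ has a unique minimum $y_0(N)$ near the origin.
The derivative bounds of Sec.~\ref{sec:thermo} give
\begin{equation}
 y_0=J(N,0)\,n+O(R_0^2),\qquad|y_0|+|\partial_Ny_0|+|\partial_N^2y_0|\leq CR_0 .
 \label{y0}
\end{equation}
Let $\phi_0$ be the corresponding value of $\phi$. Set $\eta=y-y_0$, $\psi=\phi-\phi_0$, and
\begin{equation}
 \Phi(N,\eta)\equiv{\cal U}(N,y_0+\eta)-{\cal U}(N,y_0)
 =\int_0^1d\lambda\,(1-\lambda)\,\eta_i\eta_j\,\partial_i\partial_j{\cal U}(N,y_0+\lambda\eta).
\end{equation}
Since $|\eta|\leq CH$, the integral form shows that
\begin{equation}
 \Phi=\tfrac12|\eta|^2\left(1+O(H)\right),\quad
 \psi\cdot\nabla_\psi\Phi-2\Phi=O(|\eta|^3),\quad \partial_N\Phi=O(R_0|\eta|^2).
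 \label{Phi}
\end{equation}
The equation of motion is
\begin{equation}
 \psi''+3H\psi'+\nabla_\psi\Phi=f,\qquad f\equiv-\phi_0''-3H\phi_0'=O(H^2R_0),
\end{equation}
where we used $|H'|\leq3H^2$. Now define the corrected energy
\begin{equation}
 {\cal F}=\tfrac12|\psi'|^2+\Phi+\tfrac32H\psi\cdot\psi'
 =\tfrac12\left(|\psi'|^2+|\eta|^2\right)\left(1+O(H)\right).
\end{equation}
From (\ref{y0}) and (\ref{eq:F}),
\begin{equation}
 \left|\sqrt{\ro}-\sqrt{\cal F}\right|\leq CH\left(\sqrt{\cal F}+R_0\right),\qquad H^2\leq C({\cal F}+R_0).
 \label{compare}
\end{equation}
Direct differentiation gives the identity
\begin{align}
 {\cal F}'+3H{\cal F}={}&H\partial_N\Phi+\tfrac32H'\psi\cdot\psi'
 +\tfrac32H\left(2\Phi-\psi\cdot\nabla_\psi\Phi\right)\nonumber\\
 &+\left(\psi'+\tfrac32H\psi\right)\cdot f .
\end{align}
By (\ref{Phi}), the right side is at most $CH^2({\cal F}+R_0\sqrt{\cal F})$ in absolute value.
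Hence $Y\equiv e^{3N/2}\sqrt{\cal F}$ obeys
\begin{equation}
 \left|\frac{dY}{dN}\right|\leq CH\left(Y+e^{3N/2}R_0\right).
 \label{key}
\end{equation}
Across zeros of $Y$ this holds in integrated form, as one sees by using $\sqrt{Y^2+\delta}$ and letting $\delta\to0$.
We never separate the two normal modes, so no condition on their frequency ratio is needed.

\subsubsection{Estimate for all times}

Start in ${\cal D}$. Then $Y_I\leq CH_I$, and $R_0\leq CR_Ie^{-18N/5}$ by (\ref{dR}).
As long as $Y\leq Y_I+H_I$, (\ref{compare}) gives $H\leq CH_Ie^{-3N/2}$, so $\int H\,dN\leq CH_I$.
Gronwall's inequality applied to (\ref{key}) yields
\begin{equation}
 |Y-Y_I|\leq CH_I(Y_I+R_I)\leq CH_I^2 .
\end{equation}
For small $H_0$ this improves the assumed bound on $Y$, so it holds for all $N$.
Since $dY/dN$ is integrable, $Y$ has a limit $Y_\infty$.

If $Y_\infty>0$, then $3H^2e^{3N}\to Y_\infty^2$, and asymptotically $a\propto t^{2/3}$.
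If $Y_\infty=0$, integrating (\ref{key}) from infinity gives ${\cal F}\leq CH^2R_0^2$.
Then $R/3H^2\to1$. By (\ref{thermo}) and (\ref{RT}), $e^{4N}R$ has a positive limit, so $a\propto t^{1/2}$.

The second case does occur. Fix the entropy so that $R_0(0)$ is small.
Impose $\psi=\psi'=0$ at $N=j$, and evolve backward.
As long as ${\cal F}\leq R_0$, we have $H\leq C\sqrt{R_0}$, so the solution stays in ${\cal D}$.
Eq.~(\ref{key}) then gives
\begin{equation}
 Y(N)\leq C\int_N^jd\tilde N\,e^{3\tilde N/2}R_0(\tilde N)^{3/2}\leq Ce^{3N/2}R_0(N)^{3/2}.
\end{equation}
Thus ${\cal F}\leq CR_0^3<R_0$, and the solution extends back to $N=0$.
The data at $N=0$ are bounded, so a subsequence converges as $j\to\infty$.
The limiting solution has ${\cal F}\leq CR_0^3$ for all $N$, and hence $Y_\infty=0$.
Restoring $\omega$, we have the following.

\begin{result}
\label{res:osc}
There are numerical constants $H_0$ and $C$ such that, if $\chi_I<1$ and $0<H_I\leq H_0\,\omega$,
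then for all later times
\begin{equation}
 \left|e^{3N/2}\sqrt{\ro}-\sqrt{\rho_{{\rm osc},I}}\right|
 \leq C\,\frac{H_I}{\omega}\left(\sqrt{\rho_{{\rm osc},I}}+\frac{R_I}{\omega}\right).
 \label{law}
\end{equation}
Every stabilized solution ends either moduli dominated with $a\propto t^{2/3}$
or radiation dominated with $a\propto t^{1/2}$.
Solutions that remain radiation dominated forever exist for all $m$ and $\mk$.
\end{result}

\subsubsection{Duration of the radiation dominated era}
\label{sec:duration}

For rest data, $3H_I^2=\ve\omega^2$ and $\rho_{{\rm osc},I}=\frac12q_I^2\ve\rho_I$.
Let $\ve$ be small and $T_I\geq\mk$, so that $q_I\asymp1$.
Combining (\ref{law}) with (\ref{RT}), we find at all times
\begin{equation}
 \frac{\ro}{R}=\frac{q_I^2}{2}\,\frac{4-q}{4-q_I}\;\ve\,\frac{T_I}{T}\left(1+O(\sqrt\ve)\right).
 \label{ratio}
\end{equation}
This single formula covers the 6D era, the crossover at $T\sim\mk$, and moduli domination.
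For $q_I\to2/5$ the comoving energy $\frac12q_I^2\ve\rho_I$ agrees with the linearized value (\ref{OSlimit}).

Let $T_{\rm eq}$ and $t_{\rm eq}$ be the temperature and the time at which $\ro=R$ first holds.
For $T_I\gg\mk$, (\ref{ratio}) gives $T_{\rm eq}\simeq(4-q)\ve T_I/45$.
The coefficient of $\ve T_I$ is $2/25$ if equality occurs in the 6D regime and $4/45$ in the 4D regime.
Before equality, $H^2\asymp R_0$ falls exponentially in $N$ at a rate between $18/5$ and $4$.
Hence $t_{\rm eq}\asymp R_{\rm eq}^{-1/2}$.
Using $T_{\rm eq}\asymp\ve T_I$ and $\rho\asymp g_*T^6\max(1,x^2)$, we obtain
\begin{equation}
 t_{\rm eq}\asymp\frac{1}{\omega\,\ve^{5/2}\max(\ve,\;\mk/T_I)} .
 \label{teq}
\end{equation}
So the radiation era is long for small $\ve$ whether $m$ is above or below $\mk$.
It includes a 4D stage with $p_3/\rho\simeq1/3$ when $\ve\ll\mk/T_I$, and not otherwise.

\subsection{Maximal temperature}
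\label{sec:max}

We turn to rest data with large $\ve$.
Hot radiation has isotropic pressure, so the shear decays and $b$ is made to grow together with $a$.
To quantify this, we combine (\ref{eq:phi}) and (\ref{eq:H}) into
\begin{equation}
 \left[e^{3N}(H-z')\right]'=e^{3N}\left(U+U_\chi+\alpha U_s+P_3-P_2\right).
 \label{shear}
\end{equation}
Choose a target $z_*>0$, put $N_1=z_*+3$, and consider $0\leq N\leq N_1$.
There $|\phi|\leq\sqrt6N$, so $(1-\sqrt6)N\leq\xi\leq(1+\sqrt6)N$.
Eq.~(\ref{dR}) reads $d\ln R=-4dN+q\,d\xi$, and $4+\frac25(\sqrt6-1)<\frac{14}{3}$. Therefore
\begin{equation}
 3H^2\geq R\geq\rho_Ie^{-14N/3}.
 \label{Hlow}
\end{equation}

Let $\Lambda\geq0$ be an upper bound for $U+U_\chi+\alpha U_s$ on this interval,
and let $\delta$ be the maximum of $(P_3-P_2)/(P_3+P_2)$ there.
By (\ref{xxi}), $x\leq x_Ie^{(1+\sqrt6)N_1}$. So $\delta\to0$ as $x_I\to0$, uniformly in the potential.
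We integrate (\ref{shear}), using $(e^{3N}H)'\geq e^{3N}(P_3+P_2)$ and the fact that $H$ decreases:
\begin{equation}
 e^{3N}(H-z')\leq H_I+\delta\,e^{3N}H+\frac{\Lambda e^{3N}}{3H}.
\end{equation}
With (\ref{Hlow}) this gives
\begin{equation}
 \frac{dz}{dN}\geq1-e^{-2N/3}-\delta-\frac{\Lambda}{\rho_I}e^{14N_1/3}.
\end{equation}
Consequently
\begin{equation}
 \delta+\frac{\Lambda}{\rho_I}e^{14N_1/3}\leq\frac1{N_1}
 \quad\Longrightarrow\quad z>z_*\ \mbox{ and }\ z'>0\ \mbox{ at }N=N_1 .
 \label{overshoot}
\end{equation}

For $\mu\geq1/4$ we take $\alpha=0$ and use $U+U_\chi=\mk^2e^{-2\chi}(1-v)\leq\mk^2e^{-2\chi}$.
For $\mu<1/4$ we take $\alpha=1$ and use $U+U_\chi+U_s=m^2se^{-\chi}-U_1\leq m^2se^{-\chi}$.
In both cases $z_{\rm esc}\leq5$, and with $z_*=5$ we may take $\Lambda=C\omega^2$.
Result~\ref{res:final} now gives the following.

\begin{result}
\label{res:max}
There are numerical constants $\ve_1$ and $x_1>0$ such that, for every $m/\mk$,
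rest data with $\ve\geq\ve_1$ and $\mk/T_I\leq x_1$ decompactify.
\end{result}

\subsection{Sharp threshold for hierarchical masses}
\label{sec:sharp}

We now show that the gap between Results~\ref{res:final} and~\ref{res:max} closes
when $x_I\to0$ and $\mu\to\infty$ or $\mu\to0$. We again set $\omega=1$.

\subsubsection{Decoupling of the heavy modulus}

For $\mu\to\infty$, let $h=s$, $z=\chi$, $M=m$ and $U_h=U_2$.
For $\mu\to0$, let $h=(\chi-s)/\sqrt2$, $z=\chi+s$, $M=\mk$ and $U_h=U_1$.
In both cases $M\to\infty$ and the other mass tends to 1.
The coordinates $h$ and $z$ are orthogonal, and $U_h=M^2e^{-z}w(h)$, where $w$ has a single, quadratic zero at $h=0$.

Take rest data with $\ve$ in a compact subset of $(0,\infty)$, and fix a bounded interval of $\tau$.
In this paragraph constants may depend on these choices.
By (\ref{eq:F}), $\phi$ and $\phi'$ are bounded and $h=O(1/M)$.
The force $Q=\partial_h(U-U_h+R)$ and its time derivative are bounded.
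The energy $E_h=\frac12h'^2+U_h$ obeys $E_h'=-3Hh'^2-z'U_h-h'Q$. Hence
\begin{equation}
 (E_h+hQ)'\leq CE_h+C/M .
\end{equation}
Since $E_h$ and $h$ vanish initially, Gronwall's inequality gives $E_h=O(1/M)$.
So $h$, $h'$ and $U_h$ drop out of the constraint and of the equation for $z$.
Also $q\to2/5$ uniformly on the interval as $x_I\to0$.

By continuous dependence, the fields and their velocities converge on bounded intervals to the solution of
\begin{equation}
 k(\chi''+3H\chi')+W_\chi=\tfrac25R,\qquad3H^2=\tfrac k2\chi'^2+W+R,\qquad R=\ve\,e^{-(18N+2\chi)/5},
 \label{reduced}
\end{equation}
with $\chi_I=\chi'_I=0$, where
\begin{equation}
 \begin{array}{llll}
 \mu\to\infty:\quad&k=1,\quad&W=\frac12e^{-\chi}(1-e^{-\chi})^2,\quad&\chi_b=\ln3,\\[3pt]
 \mu\to0:&k=2,&W=\frac12\chi^2e^{-\chi},&\chi_b=2.
 \end{array}
\end{equation}
Here $\chi_b$ is the top of the barrier. We have $W_\chi>0$ for $0<\chi<\chi_b$, $W_\chi<0$ for $\chi>\chi_b$,
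and $W_{\chi\chi}(\chi_b)<0$.
The convergence argument of Sec.~\ref{sec:final} and the criterion (\ref{trap}) apply to (\ref{reduced}) as well.

\subsubsection{Uniqueness of the critical solution}

The radius first increases, and its first outward motion can end in three ways.
\begin{enumerate}
\item[(i)] It stops at some $\chi_1\leq\chi_b$.
There $\chi''\leq0$, so $W_\chi>0$ and $\chi_1<\chi_b$.
If $\chi''=0$ then $\chi'''<0$, so in any case $\chi$ then decreases. The function
\begin{equation}
 \tfrac k2\chi'^2+W(\chi)+R(N,\chi)-R(N,\chi_1)
\end{equation}
equals $W(\chi_1)$ at the turning point.
Its derivative is $-3kH\chi'^2-\frac{18}{5}H[R(N,\chi)-R(N,\chi_1)]$, which is negative for $\chi<\chi_1$.
A return to $\chi_1$ would require $\chi'^2<0$. So the solution is stabilized.
\item[(ii)] It reaches $\chi_b$ with $\chi'>0$. Then $\chi'$ stays positive and $\chi\to\infty$.
\item[(iii)] It continues forever below $\chi_b$. Then $\chi\to\chi_b$.
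\end{enumerate}
Type (i) is an open condition on $\ve$, because such a solution eventually satisfies (\ref{trap}).
Type (ii) is open by transversality.

The velocity $u=d\chi/dN$ obeys
\begin{equation}
 \frac{du}{dN}=G(\chi,u,R)\equiv\left(3-\frac{ku^2}{2}\right)\frac{\frac25R(k^{-1}-u)-k^{-1}W_\chi-uW}{W+R}.
\end{equation}
For $0<\chi\leq\chi_b$ and $u\geq0$,
\begin{equation}
 \partial_RG=\left(3-\frac{ku^2}{2}\right)\frac{k^{-1}W_\chi+\left(\frac{2}{5k}+\frac35u\right)W}{(W+R)^2}>0 .
 \label{mono}
\end{equation}
Label two solutions by $\pm$, with $\ve_+>\ve_-$. We claim that at equal $\chi\in(0,\chi_b]$,
\begin{equation}
 u_+>u_-,\qquad R_+>R_-
 \label{order}
\end{equation}
throughout the first outward motion of the colder solution.

Near $N=0$ we have $\chi=3N^2/(5k)+O(N^3)$, and $\ve$ first enters $G$ through the term $-3\chi/(k\ve)$.
At equal $N$ the leading differences are therefore $u_+-u_-=cN^3$ and $\chi_+-\chi_-=cN^4/4$,
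with $c=3(\ve_-^{-1}-\ve_+^{-1})/(5k^2)>0$.
Since $du/d\chi=1/N+O(1)$, at equal $\chi$ we get $u_+-u_-=\frac34cN^3+O(N^4)$.
So (\ref{order}) holds at first.
Suppose that $u_+=u_->0$ at a first later point.
Since $N=\int d\chi/u$, there $N_+<N_-$ and $R_+>R_-$.
Then (\ref{mono}) gives $du_+/d\chi>du_-/d\chi$, a contradiction. This proves (\ref{order}).
Thus type (ii) persists as $\ve$ increases, and type (iii) can be followed only by types (ii) and (iii).

Two solutions cannot both be of type (iii).
Each would lie on the stable manifold of the equilibrium $(\chi,u,R)=(\chi_b,0,0)$. The linearization there is
\begin{equation}
 \frac{d\chi}{dN}=u,\qquad\frac{du}{dN}=\nu(\chi-\chi_b)-3u+\gamma R,\qquad\frac{dR}{dN}=-\frac{18}{5}R,
\end{equation}
with $\nu=-3W_{\chi\chi}/(kW)>0$ and $\gamma=6/(5kW)>0$.
Let $\lambda_s<0<\lambda_u$ be the roots of $\lambda^2+3\lambda=\nu$.
The local stable manifold is a smooth graph over $(\chi,R)$, tangent to the plane
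\begin{equation}
 u=\lambda_s(\chi-\chi_b)-\frac{\gamma R}{\lambda_u+18/5}.
\end{equation}
On it, a larger $R$ at equal $\chi$ means a smaller $u$. This contradicts (\ref{order}).

Hence type (i) occurs exactly on an interval $0<\ve<\ve_c$, and type (ii) for all $\ve>\ve_c$.
The criterion (\ref{trap}) gives $\ve_c>6$.

It remains to return to the full system.
A reduced solution of type (i) or (ii) satisfies one of the open criteria of Result~\ref{res:final} at a finite time.
By the convergence shown above, full solutions close enough to the limit, with nearby $\ve$, satisfy it too.
Result~\ref{res:max} then forces $\ve_c\leq\ve_1$.
The conclusion is uniform for $6\leq\ve\leq\ve_1$ away from $\ve_c$ by compactness,
and Results~\ref{res:final} and~\ref{res:max} cover the other values of $\ve$.

\begin{result}
\label{res:sharp}
There is a finite number $\ve_c^{(\infty)}>6$ with the following property.
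Given $\Delta>0$, let $m/\mk$ and $T_I/\mk$ be sufficiently large.
Then rest data are stabilized if $\ve<\ve_c^{(\infty)}-\Delta$, and decompactify if $\ve>\ve_c^{(\infty)}+\Delta$.
The same holds for sufficiently small $m/\mk$, with a finite number $\ve_c^{(0)}>6$.
\end{result}

\subsection{General stabilization mechanisms}
\label{sec:general}

Now replace $\sigma$ by any number of canonical scalars, and ${\cal V}$ by any smooth function of these fields and $b$.
Eqs.~(\ref{eq:phi})--(\ref{eq:H}) keep their form. We make three assumptions.
\begin{enumerate}
\item[(a)] $U=e^{-\chi}({\cal V}-b^{-2})$ is non-negative and vanishes at a vacuum with $b=b_*$.
\item[(b)] $\partial_b{\cal V}\leq0$.
\item[(c)] The vacuum lies in a well: for some $U_w>0$ and $\chi_w>0$,
the connected component of $\{U\leq U_w\}$ that contains it lies in $\chi\leq\chi_w$.
\end{enumerate}
The pressure that ${\cal V}$ exerts along the sphere is $-{\cal V}-\frac b2\partial_b{\cal V}$.
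So (b) is the null energy condition.
It holds for scalar potentials, magnetic fluxes and smeared branes of positive tension. It implies
\begin{equation}
 U+U_\chi\leq\mk^2e^{-2\chi}.
 \label{NEC}
\end{equation}
Thus (\ref{overshoot}) holds with $z=\chi$ and $\Lambda=\mk^2e^{2\sqrt6N_1}$, whatever the potential is.

We must still exclude a later return to the vacuum.
Choose $\chi_*\geq\chi_w$ with $\mk^2e^{-2\chi_*}\leq U_w/2$.
For a hot enough start, (\ref{overshoot}) provides a time $\tau_0$ at which $\chi>\chi_*+1$ and $\chi'>0$.
Let $H_w=\sqrt{U_w/3}$, and let $\tau_1\in[\tau_0,\infty]$ be the first time from $\tau_0$ on at which $H\leq H_w$.

Let ${\cal T}$ be the set of times in $[\tau_0,\tau_1)$ at which $U<U_w/2$.
On this set $-H'\geq\frac12(3H^2-U)\geq\frac34H^2$.
Since $1/H$ is increasing and at most $1/H_w$, the total length of ${\cal T}$ is at most $4/(3H_w)$.
As long as $\chi\geq\chi_*$, (\ref{NEC}) gives $\chi''+3H\chi'\geq U-U_w/2$.
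The right side is non-negative outside ${\cal T}$ and at least $-U_w/2$ on it.
Integrating twice and using $H\geq H_w$, we find for $\tau_0\leq\tau<\tau_1$
\begin{equation}
 \chi(\tau)-\chi(\tau_0)\geq-\frac{U_w}{2}\cdot\frac{4}{3H_w}\cdot\frac{1}{3H_w}=-\frac23 .
\end{equation}
So $\chi>\chi_*$ up to $\tau_1$.
After $\tau_1$ we have $U\leq3H^2\leq U_w$.
The fields are then confined to a component of $\{U\leq U_w\}$ that does not contain the vacuum.

\begin{result}
\label{res:general}
Assume (a) and (b), and take rest data.
The radius exceeds any given multiple of $b_*$ once $\rho_I/\mk^2$ and $T_I/\mk$ pass thresholds
that depend only on that multiple.
If (c) also holds, there are thresholds, depending only on $\chi_w$ and $U_w/\mk^2$,
above which the solution never settles in the vacuum.
\end{result}

At fixed $T_I$, both $\rho_I/\mk^2$ and $T_I/\mk$ grow without bound with $b_*$.
So for any fixed shape of the well in KK units, there is an upper bound on $b_*$ of the kind seen in Ref.~\cite{OS1}.

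\subsection{Explicit bounds}

For $q=2/5$ we can give explicit numbers. Set $\mk=1$ and take rest data.
Suppose that for $\chi\geq0$,
\begin{equation}
 e^\chi(U+U_\chi)\leq\kappa_1,\qquad\tfrac12e^\chi U_\chi\leq\kappa_2,
\end{equation}
with positive constants $\kappa_1,\kappa_2$, and that $\rho_I>5\kappa_2$.
Let $\ell=3A+2B$ and $\Sigma=\dot A-\dot B$, so that $\rho=\rho_Ie^{-6\ell/5}$.
For $B\geq0$, (\ref{eq:6D}) gives
\begin{equation}
 \Theta^2\geq\frac52\rho,\qquad\frac{d}{dt}(e^\ell\Sigma)\leq\kappa_1e^\ell,\qquad
 \frac{d}{dt}(e^\ell\dot B)\geq e^\ell\left(\frac\rho5-\kappa_2\right).
\end{equation}
The last inequality keeps $\dot B>0$ up to $\ell_1=\frac56\ln(\rho_I/5\kappa_2)$.
The first two, with $\Sigma_I=\sqrt{\rho_I/3}$, give $\Sigma/\Theta\leq\sqrt{2/15}\,e^{-2\ell/5}+\kappa_1/(4\rho)$.
Since $5\,dB/d\ell=1-3\Sigma/\Theta$,
\begin{equation}
 5B(\ell_1)\geq\ell_1-\sqrt{\frac{15}{2}}\left(1-e^{-2\ell_1/5}\right)-\frac{\kappa_1}{8\kappa_2}.
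 \label{explicit}
\end{equation}

Under (a) and (b) we may take $\kappa_1=1$ and $\kappa_2=1/2$.
For every such mechanism the radius therefore reaches
\begin{equation}
 b\geq0.47\left(\rho_I/\mk^2\right)^{1/6}b_* .
\end{equation}
For (\ref{reduced}) with $k=1$ we may take $\kappa_1=1/4$ and $\kappa_2=1/12$.
At $\ve=340$ the right side of (\ref{explicit}) exceeds $2.76$,
while the barrier is at $5B=\frac52\ln3<2.75$. Hence
\begin{equation}
 6<\ve_c^{(\infty)}<340 .
 \label{window}
\end{equation}
The runaway quoted in Sec.~\ref{sec:OS} sets in at $\ve\simeq160$ and $m/\mk\simeq22$, inside this range.
This is only a consistency check, since those runs did not start from rest data.

Finally, we express the threshold through the 4D Planck mass, $M_4^2=4\pi M_6^4/\mk^2$.
By (\ref{hot}), the critical temperature of Result~\ref{res:sharp} is asymptotically
\begin{equation}
 T_{\max}=\left(\frac{189\,\ve_c}{8\pi^4g_*}\right)^{1/6}\left(\omega\,\mk M_4\right)^{1/3},
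 \label{Tmax}
\end{equation}
provided that this is large compared with $\mk$.
For $m\gg\mk$, (\ref{window}) determines $T_{\max}$ to within a factor of two.

\section{Conclusions}
\label{sec:con}

We have analyzed the nonlinear background evolution of the Salam-Sezgin model with a dilaton mass and bulk radiation.
For moduli initially at rest in the vacuum, the long radiation era and the runaway found in Ref.~\cite{OS1}
are governed by the same parameter $\ve=\rho_I(m^{-2}+\mk^{-2})$.
For small $\ve$, the energy ratio follows (\ref{ratio}) at all times, and the radiation era lasts for the time (\ref{teq}).
Displaced initial data obey (\ref{law}), and special ones avoid moduli domination altogether.
For large $\ve$ a hot universe decompactifies, with the sharp threshold (\ref{Tmax}) when the masses are hierarchical.
Raising $m$ cannot remove this threshold, because $\omega<\mk$.
Nor can any stabilizing sector in the class of Sec.~\ref{sec:general}.

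Some quantitative questions remain.
We have not evaluated the constants in Results~\ref{res:osc} and~\ref{res:max}.
The critical numbers are characterized by (\ref{reduced}) and bounded, but not computed.
For $m\sim\mk$ we have confined the transition to $6\leq\ve\leq\ve_1$ without proving that it occurs at a single value.
Like Refs.~\cite{OS1,OS2,OS3}, we assumed a homogeneous background and thermal equilibrium,
and we did not include the decay of the moduli.
It would be useful to know whether the maximal temperature survives when the radiation falls out of equilibrium,
or when a negative Casimir energy violates the null energy condition.

\end{document}
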